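\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\pr}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Deviation probabilities for near-regular hypergraphs]{A short proof of the deviation bound for near-regular hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the number of edges of a near-regular hypergraph on $N$ vertices that lie inside a uniformly random set of $m$ vertices. Fiz Pontiveros, Griffiths, Secco and Serra bounded the tails of $X$ by a double induction built on a martingale representation. We give a short, self-contained proof of their theorem which uses neither martingales nor induction. After subtracting from $X$ a function of the size of the set, we compare its moments term by term with those of a binomial random variable. The proof covers a larger range of parameters, and one further lemma replaces the polynomial factor in the bound by $2$.
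\end{abstract}

\maketitle

\section{Introduction}

Many counting problems in random sets, such as that of counting arithmetic progressions, ask how many edges of a fixed hypergraph $\HH$ fall inside a random set of vertices. When the vertices are chosen independently, tail bounds for this count have been given by Kim and Vu~\cite{KV}, Janson and Ruci\'nski~\cite{JR} and Warnke~\cite{W}, among others. Fiz Pontiveros, Griffiths, Secco and Serra~\cite{FGSS} showed that the count can be much more tightly concentrated if the size of the set is fixed and $\HH$ is close to regular. Our purpose is to give a simpler proof of their main theorem.

Let $\HH$ be a $k$-uniform hypergraph on $[N]=\{1,\dots,N\}$ with $h$ edges, and write $N^{\HH}(B)$ for the number of edges contained in $B\subseteq[N]$. Let $B_m$ be a uniformly random $m$-subset of $[N]$, and put
\[
t\,:=\,m/N\qquad\text{and}\qquad D^{\HH}(B_m)\,:=\,N^{\HH}(B_m)-\Ex{N^{\HH}(B_m)}.
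\]
We assume throughout that $h\ge1$ and $0<m<N$, since otherwise $D^{\HH}(B_m)=0$.

The degree $d(S)$ of a set $S$ is the number of edges containing it. We write $\Delta_j$ and $\bar d_j=h\binom kj/\binom Nj$ for the maximum and the average degree of a $j$-set. As in~\cite{FGSS}, we call $\HH$ \emph{$(j,\eta)$-near-regular} if $|d(S)-\bar d_j|\le\eta\bar d_j$ for every $j$-set $S$.

\begin{theorem}\label{thm:main}
For each $k$ there is $c_k>0$ with the following property. Let $1\le r\le k$ and $\eta\ge0$, and let $\HH$ be an $(r-1,\eta)$-near-regular $k$-uniform hypergraph on $[N]$. Let $a>0$, and if $r\ge2$ suppose that
\begin{equation}\label{eq:range}
a\,\ge\,h\big(\eta t^{k-1}\big)^{r/(r-1)}.
\end{equation}
Then
\[
\pr{|D^{\HH}(B_m)|>a}\,\le\,8(N+1)\exp\left(\frac{-c_k\,a^{2/r}}{m\Delta_r^{2/r}}\right).
\]
\end{theorem}

\begin{remark}
Since $8(N+1)\le N^5$ for $N\ge 2$, this contains \cite[Theorem~1.2]{FGSS}. There the prefactor is $N^{O_k(1)}$, it is assumed that $\eta\le3^{-r+1}$, and the right hand side of~\eqref{eq:range} carries an extra factor $(10k!)^{10^r}$. The case $\eta=0$ is \cite[Theorem~1.1]{FGSS}.
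\end{remark}

The factor $N+1$ enters at a single point of the proof, and a little more work removes it.

\begin{theorem}\label{thm:two}
Theorem~\ref{thm:main} remains true, with a smaller $c_k>0$, when $8(N+1)$ is replaced by $2$.
\end{theorem}

The only earlier proof of the theorem of~\cite{FGSS} that we know of is the original one. Following Goldschmidt, Griffiths and Scott~\cite{GGS}, it derives an exact martingale representation of the deviation in terms of partially filled edges. It expresses the increments through deviations in link hypergraphs, and then runs a joint induction on two families of tail bounds, using a truncated Azuma--Hoeffding inequality. All of these steps are replaced here by one moment comparison, Lemma~\ref{lem:compare}. No outside result is needed beyond basic facts such as the inequalities of Markov and Minkowski.

The individual devices we use are familiar. Expansion in centred variables goes back to Hoeffding~\cite{H}. Closest to our approach is the work of Schudy and Sviridenko~\cite{SS,SS2}, who estimate even moments of centred polynomials by enumerating the hypergraphs which index the terms. We avoid this enumeration by using the majorant principle for even exponents of Hardy and Littlewood~\cite{HL}, together with the random splitting used for decoupling by Bourgain and Tzafriri~\cite{BT} (see also~\cite{V}). Passing to the binomial model by conditioning is standard; Griffiths, Koch and Secco~\cite[Section~3]{GKS} combine it with uncentred moments to bound large deviations of $N^{\HH}(B_m)$. The idea of first choosing a good polynomial to represent a function of $m$-sets appears in work of Filmus and Mossel~\cite{FM}, although a much cruder choice than theirs suffices for us.

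There are also general inequalities for polynomials in terms of tensor norms. See Sambale and Sinulis~\cite{SaSi} for sets of fixed size, and Dai and Wang~\cite{DW} and Dai, He, Wang and Zhu~\cite{DHWZ} for sparse independent variables. We do not use them.

\subsection{Layout of the article}

Section~\ref{sec:aux} explains the idea and contains the two lemmas from which Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. Section~\ref{sec:two}, which is not needed for Theorem~\ref{thm:main}, proves Theorem~\ref{thm:two}. We end with some remarks in Section~\ref{sec:final}.

\section{Overview and auxiliary results}\label{sec:aux}

We would like to work with the binomial random set $B_t$, which contains each vertex independently with probability $t$. The obstacle is that $N^{\HH}(B_t)$ varies a great deal merely because $|B_t|$ does. For $3$-term progressions modulo a prime $N$, with $t$ close to $1/2$, its typical deviation has order $N^{3/2}$, while the scale in Theorem~\ref{thm:main} is $N$.

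However, subtracting a function of $|B|$ from $N^{\HH}(B)$ has no effect on $D^{\HH}(B_m)$. Near-regularity allows us to choose this function so that the terms of degree less than $r$ almost cancel. What is left can be compared with powers of $|B_t|-m$ of exponent at most $r$, and this accounts for the exponent $2/r$ in the theorem.

\subsection{Notation}

We use the following functions of a set $B\subseteq[N]$:
\[
\xi_x\,:=\,1_{x\in B}-t,\qquad \xi_S\,:=\,\prod_{x\in S}\xi_x,\qquad Z\,:=\,\sum_{x=1}^N\xi_x\,=\,|B|-m.
\]
We write $\|X\|_q:=\Ex{|X|^q}^{1/q}$. Inside a norm or an expectation, a function of $B$ is evaluated at $B_t$ unless another argument is shown. The $\xi_x$ are then independent, with $|\xi_x|\le1$, $\Ex{\xi_x}=0$ and $\Ex{\xi_x^2}\le t$.

\subsection{Auxiliary results}

The first lemma is the moment comparison.

\begin{lemma}\label{lem:compare}
Let $1\le i\le j$, and let $F=\sum_{|S|=j}b_S\xi_S$ have real coefficients satisfying $\sum_{S\supseteq R}|b_S|\le K$ for every $i$-set $R$. Then, for every even $q\ge2$,
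\[
\|F\|_q\,\le\,2^jK\,\|Z^i\|_q.
\]
\end{lemma}

The second is a standard estimate for the binomial distribution (see~\cite{Sk} for sharp versions).

\begin{lemma}\label{lem:binomial}
For every integer $i\ge1$ and every even $q$ with $2\le q\le m$,
\[
\|Z^i\|_q\,\le\,3\big(i\sqrt{qm}\big)^i.
\]
\end{lemma}

\subsection{Proofs of auxiliary results}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
We first note that
\begin{equation}\label{eq:positive}
\Ex{\xi_{x_1}\cdots\xi_{x_n}}\,\ge\,0\qquad\text{for all even $n$ and all $x_1,\dots,x_n\in[N]$},
\end{equation}
where repetitions are allowed. If $t\le1/2$ this follows from independence, because
\[
\Ex{\xi_x^{\ell}}\,=\,t(1-t)\big((1-t)^{\ell-1}-(-t)^{\ell-1}\big)\,\ge\,0\qquad\text{for all }\ell\ge1.
\]
If $t>1/2$, change the sign of every $\xi_x$. This exchanges $t$ with $1-t$ and does not alter the product.

For $U\subseteq[N]$, let $F_U$ be the sum of those terms $b_S\xi_S$ for which $|S\cap U|=i$. The average of $F_U$ over all $2^N$ sets $U$ is $2^{-j}\binom jiF$. By the triangle inequality we may therefore fix $U$ such that $\|F\|_q\le2^j\|F_U\|_q$. With $R$ running over the $i$-subsets of $U$, we have
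\[
F_U\,=\,\sum_Rg_R\,\xi_R,\qquad\text{where}\qquad g_R\,:=\sum_{S:\,S\cap U=R}b_S\,\xi_{S\setminus U}.
\]
The coefficients $g_R$ satisfy $|g_R|\le K$ and depend only on the variables outside $U$. Hence, by independence and~\eqref{eq:positive},
\begin{align*}
\Ex{F_U^q}\,&=\sum_{R_1,\dots,R_q}\Ex{g_{R_1}\cdots g_{R_q}}\,\Ex{\xi_{R_1}\cdots\xi_{R_q}}\\
&\le\,K^q\sum_{R_1,\dots,R_q}\Ex{\xi_{R_1}\cdots\xi_{R_q}}\\
&\le\,K^q\sum_{x_1,\dots,x_{iq}\in[N]}\Ex{\xi_{x_1}\cdots\xi_{x_{iq}}}\,=\,K^q\,\Ex{Z^{iq}}.
\end{align*}
For the last inequality, list each $R_\ell$ in increasing order. Distinct tuples $(R_1,\dots,R_q)$ then give distinct sequences $(x_1,\dots,x_{iq})$, and all other sequences contribute non-negative terms.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:binomial}]
Let $\lambda:=\sqrt{q/m}\le1$. As $e^y\le1+y+y^2$ for $|y|\le1$, we have $\Ex{e^{\pm\lambda Z}}\le(1+\lambda^2t)^N\le e^q$. Also $y^n\le n!\cosh y\le n^n\cosh y$ for real $y$ and even $n$. Taking $y=\lambda Z$ and $n=iq$ gives
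\[
\Ex{Z^{iq}}\,\le\,(iq/\lambda)^{iq}\,e^q\,\le\,\big(i\sqrt{qm}\big)^{iq}\,3^q.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Set
\[
C\,:=\,3(2k^2)^k,\qquad \eps\,:=\,\frac1{6kC},\qquad u\,:=\,\frac{\eps^2a^{2/r}}{m\Delta_r^{2/r}}.
\]
We shall bound the probability by $8(N+1)e^{-u}$, so that $c_k=\eps^2$. This is trivial if $u<2$, so let $u\ge2$ and let $q$ be the largest even integer not exceeding $u$.

Every edge inside a set $B$ contains an $r$-subset of $B$, and so $0\le N^{\HH}(B)\le|B|^r\Delta_r$. In particular $h\le N^r\Delta_r$ and $|D^{\HH}(B_m)|\le m^r\Delta_r$. We may thus assume that $a\le m^r\Delta_r$, which gives $q\le m$. The quantity $w:=\sqrt{qm}$ then satisfies
\begin{equation}\label{eq:w}
\frac wN\,\le\,t,\qquad \Delta_rw^r\,\le\,\eps^ra\qquad\text{and}\qquad \frac wN\,\le\,\eps\left(\frac ah\right)^{1/r},
\end{equation}
where the third inequality follows from the second and $h\le N^r\Delta_r$.

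\subsection{Passing to the binomial model}

Expanding the indicator function of each edge, we obtain
\[
N^{\HH}(B)\,=\sum_{f\in E(\HH)}\prod_{x\in f}(t+\xi_x)\,=\,t^kh+\sum_{j=1}^kt^{k-j}\sum_{|S|=j}d(S)\,\xi_S.
\]
Define $P:=\sum_{j=1}^kt^{k-j}F_j$, where
\[
F_j:=\sum_{|S|=j}\big(d(S)-\bar d_j\big)\xi_S\quad\text{if }j<r,\qquad
F_j:=\sum_{|S|=j}d(S)\,\xi_S\quad\text{if }j\ge r.
\]
By symmetry $\sum_{|S|=j}\xi_S$ depends only on $|B|$. Hence $N^{\HH}-P$ is constant on $m$-sets, and $D^{\HH}(B_m)=P(B_m)-\Ex{P(B_m)}$.

Now $B_m$ is distributed as $B_t$ conditioned on $|B_t|=m$. This event has probability at least $1/(N+1)$, because $m=tN$ is the most likely value of $|B_t|$. Therefore
\begin{equation}\label{eq:transfer}
\|D^{\HH}(B_m)\|_q\,\le\,2\|P(B_m)\|_q\,\le\,2(N+1)^{1/q}\sum_{j=1}^kt^{k-j}\|F_j\|_q.
\end{equation}

\subsection{Bounding the terms}

We claim that $t^{k-j}\|F_j\|_q\le C\eps a$ for each $j$.

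Suppose first that $j\ge r$. For an $r$-set $R$, the sum of $d(S)$ over the $j$-sets $S\supseteq R$ is $\binom{k-r}{j-r}d(R)\le k^k\Delta_r$. Lemmas~\ref{lem:compare} and~\ref{lem:binomial} with $i=r$, followed by~\eqref{eq:w}, give
\[
t^{k-j}\|F_j\|_q\,\le\,C\Delta_rw^r\,\le\,C\eps a.
\]

Now suppose that $j<r$. For a $j$-set $S$, double counting shows that $d(S)/\bar d_j$ is the average of $d(T)/\bar d_{r-1}$ over the $(r-1)$-sets $T\supseteq S$. So each coefficient of $F_j$ has absolute value at most $\eta\bar d_j\le\eta h(k/N)^j$. The two lemmas with $i=j$, followed by~\eqref{eq:w}, give
\begin{equation}\label{eq:low}
t^{k-j}\|F_j\|_q\,\le\,Ch\,\eta t^{k-j}\left(\frac wN\right)^j\,\le\,Ch\,\eta t^{k-1}\,\frac wN\,\le\,C\eps a.
\end{equation}
In the last step we also used~\eqref{eq:range}, in the form $\eta t^{k-1}\le(a/h)^{1-1/r}$. This proves the claim.

Substituting into~\eqref{eq:transfer}, we find that $\|D^{\HH}(B_m)\|_q\le(N+1)^{1/q}a/3$. Since $q>u-2$, Markov's inequality yields
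\[
\pr{|D^{\HH}(B_m)|>a}\,\le\,(N+1)3^{-q}\,\le\,8(N+1)e^{-u},
\]
and Theorem~\ref{thm:main} is proved.\qed

\section{Removing the polynomial factor -- Proof of Theorem~\ref{thm:two}}\label{sec:two}

It suffices to improve~\eqref{eq:transfer}. We do so using the standard noise operator of Boolean analysis (see~\cite{OD}), which is defined in the proof.

\begin{lemma}\label{lem:noise}
If $F=\sum_{|S|=j}b_S\xi_S$ and $q\ge1$, then $\|F(B_m)\|_q\le2^j8^{1/q}\|F\|_q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:noise} applied to each $F_j$, inequality~\eqref{eq:transfer} holds with $2^k8^{1/q}$ in place of $(N+1)^{1/q}$. Run the argument of Section~\ref{sec:proof} with $\eps:=2^{-k}/(6kC)$. It shows that $\pr{|D^{\HH}(B_m)|>a}\le64e^{-u}$. A probability is at most its own sixth root, so this one is also at most $2e^{-u/6}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
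Let $B=B_t$, and obtain $B'$ from $B$ by resampling the status of each vertex independently with probability $1/2$. The pairs $(B,B')$ and $(B',B)$ have the same distribution, and $\Ex{F(B')\mid B}=2^{-j}F(B)$. By Jensen's inequality,
\begin{align*}
\pr{|B|=m}\,\Ex{|F(B_m)|^q}\,&\le\,2^{jq}\,\Ex{|F(B')|^q\,1_{|B|=m}}\\
&=\,2^{jq}\,\Ex{|F(B')|^q\,\pr{|B|=m\mid B'}}.
\end{align*}
Put $\sigma:=\sqrt{Nt(1-t)}\ge1/2$. The lemma will follow once we show that
\[
\pr{|B|=m}\,\ge\,\frac1{8\sigma}\qquad\text{and}\qquad\pr{|B|=m\mid B'}\,\le\,\frac1\sigma.
\]

By Chebyshev's inequality, $|B|$ lies in $[m-2\sigma,m+2\sigma]$ with probability at least $3/4$. This interval contains at most $4\sigma+1\le6\sigma$ integers, of which $m$ is the most likely. This gives the first bound.

Given $B'$, the vertices belong to $B$ independently, each with a probability $p\in\{t/2,(1+t)/2\}$. In either case $p(1-p)\ge t(1-t)/2$, so for $|\theta|\le\pi$ we have
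\[
\big|1-p+pe^{\mathrm{i}\theta}\big|^2\,=\,1-4p(1-p)\sin^2(\theta/2)\,\le\,\exp\big(-2t(1-t)\theta^2/\pi^2\big).
\]
The second bound now follows by Fourier inversion:
\[
\pr{|B|=m\mid B'}\,\le\,\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\sigma^2\theta^2/\pi^2}\,d\theta\,\le\,\frac{\sqrt\pi}{2\sigma}\,\le\,\frac1\sigma.\qedhere
\]
\end{proof}

\section{Concluding remarks and open questions}\label{sec:final}

The proof also gives the refinement in \cite[Section~3.4]{FGSS}: if $r\ge3$ and in addition all vertices have the same degree, then~\eqref{eq:range} may be replaced by $a\ge h(\eta t^{k-2})^{r/(r-2)}$. Indeed, in this case $F_1=0$, and for $2\le j<r$ we may replace~\eqref{eq:low} by
\[
t^{k-j}\|F_j\|_q\,\le\,Ch\,\eta t^{k-2}\left(\frac wN\right)^2\,\le\,Ch\left(\frac ah\right)^{1-2/r}\eps^2\left(\frac ah\right)^{2/r}\,\le\,C\eps a.
\]
This applies to both of our theorems.

When $t$ is bounded away from $0$ and $1$, the examples in \cite[Section~6]{FGSS} show that the exponent has the right order. The authors of~\cite{FGSS} ask for the best bound when $t\to0$, and we have not addressed that question. Our argument gives away powers of $t$ in the terms with $j\ge r$, where it uses only $t^{k-j}\le1$ and $|\xi_{S\setminus U}|\le1$. It would be interesting to know whether an equally short argument can retain them.

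\begin{thebibliography}{99}

\bibitem{BT} J. Bourgain and L. Tzafriri, {\em Invertibility of ``large'' submatrices with applications to the geometry of Banach spaces and harmonic analysis}, Israel J. Math. \textbf{57} (1987), 137--224.

\bibitem{DHWZ} G. Dai, Y. He, K. Wang and Y. Zhu, {\em Concentration of bounded sparse chaoses and sparse Khatri--Rao embeddings}, {\tt arXiv:2609.28875}.

\bibitem{DW} G. Dai and K. Wang, {\em Sparsity-adaptive concentration inequalities for random polynomials}, {\tt arXiv:2606.24090}.

\bibitem{FM} Y. Filmus and E. Mossel, {\em Harmonicity and invariance on slices of the Boolean cube}, Probab. Theory Related Fields \textbf{175} (2019), 721--782.

\bibitem{FGSS} G. Fiz Pontiveros, S. Griffiths, M. Secco and O. Serra, {\em Deviation probabilities for arithmetic progressions and other regular discrete structures}, {\tt arXiv:1910.12835}.

\bibitem{GGS} C. Goldschmidt, S. Griffiths and A. Scott, {\em Moderate deviations of subgraph counts in the Erd\H os--R\'enyi random graphs $G(n,m)$ and $G(n,p)$}, Trans. Amer. Math. Soc. \textbf{373} (2020), 5517--5585.

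\bibitem{GKS} S. Griffiths, C. Koch and M. Secco, {\em Deviation probabilities for arithmetic progressions and irregular discrete structures}, {\tt arXiv:2012.09280}.

\bibitem{HL} G.H. Hardy and J.E. Littlewood, {\em Notes on the theory of series (XIX): a problem concerning majorants of Fourier series}, Quart. J. Math. \textbf{6} (1935), 304--315.

\bibitem{H} W. Hoeffding, {\em A class of statistics with asymptotically normal distribution}, Ann. Math. Statist. \textbf{19} (1948), 293--325.

\bibitem{JR} S. Janson and A. Ruci\'nski, {\em Upper tails for counting objects in randomly induced subhypergraphs and rooted random graphs}, Ark. Mat. \textbf{49} (2011), 79--96.

\bibitem{KV} J.H. Kim and V.H. Vu, {\em Concentration of multivariate polynomials and its applications}, Combinatorica \textbf{20} (2000), 417--434.

\bibitem{OD} R. O'Donnell, {\em Analysis of Boolean functions}, Cambridge University Press, 2014.

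\bibitem{SaSi} H. Sambale and A. Sinulis, {\em Concentration inequalities on the multislice and for sampling without replacement}, {\tt arXiv:2010.16289}.

\bibitem{SS} W. Schudy and M. Sviridenko, {\em Concentration and moment inequalities for polynomials of independent random variables}, {\tt arXiv:1104.4997}.

\bibitem{SS2} W. Schudy and M. Sviridenko, {\em Bernstein-like concentration and moment inequalities for polynomials of independent random variables: multilinear case}, {\tt arXiv:1109.5193}.

\bibitem{Sk} M. Skorski, {\em Handy formulas for binomial moments}, {\tt arXiv:2012.06270}.

\bibitem{V} R. Vershynin, {\em A simple decoupling inequality in probability theory}, expository note, available on its author's web page.

\bibitem{W} L. Warnke, {\em On the missing log in upper tail estimates}, J. Combin. Theory Ser. B \textbf{140} (2020), 98--146.

\end{thebibliography}

\end{document}
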